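\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathpazo,tikz-cd}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\rmA}{\mathrm A}
\newcommand{\rmC}{\mathrm C}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmN}{\mathrm N}
\newcommand{\TT}{\mathrm T}
\newcommand{\SF}{\mathbf F}
\newcommand{\SD}{\mathbf D}
\newcommand{\SG}{\mathbf G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\JH}{\mathrm{JH}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Prin}{\mathrm{Prin}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\hcl}{\widehat{\mathrm{cl}}}
\newcommand{\sgn}{\mathrm{sgn}}
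\newcommand{\ord}{\mathrm{ord}}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\fv}{\mathfrak v}
\newcommand{\hv}{\widehat{\mathfrak v}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\ve}{\varepsilon}
\newcommand{\seg}[3]{\langle #1,\,#2\,;\,#3\rangle}

\title{The tropical Abel--Jacobi map as a cycle class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini, Corey and Monin proved that compact tropical varieties carry functorial
Abel--Jacobi maps. We give a shorter proof. Recording the affine span of each
cell of a cycle, instead of its tangent space, refines the tropical cycle
class. The refined class involves no choices, and on homologically trivial
cycles it is the Abel--Jacobi map up to sign.

As an application, we recover their formula for the tropical Ceresa class
without constructing a bounding chain for the Ceresa cycle.
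\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Abel--Jacobi map of a smooth complex projective variety has two classical
descriptions. In that of Griffiths, one writes a homologically trivial cycle as
a boundary and integrates over the bounding chain. In that of Deligne, every
cycle has a class in a group which contains the intermediate Jacobian, and the
Abel--Jacobi map is the restriction of this cycle class, see \cite{Gillet, EV}.

In tropical geometry, the Abel--Jacobi map of a curve is due to Mikhalkin and
Zharkov \cite{MZ08}. Amini, Corey and Monin \cite{ACM} extended it to all
dimensions along the lines of the first description. The purpose of this note
is to show that the second description has an elementary tropical counterpart,
which gives a simpler proof of their theorem.

\medskip

Let $X$ be a compact tropical variety, with no smoothness or K\"ahler
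assumption. Its tropical homology carries a monodromy operator $\rmN$, and the
relevant intermediate Jacobian is
\[
 \JH_{p+1,p}(X)\coloneqq
 \rmH_{p+1,p}(X,\R)\big/\,\rmN\,\rmH_{p,p+1}(X,\Z).
\]
Write $\rmA_p(X)$ for the Chow group of $p$-cycles, $\rmA_p^\circ(X)$ for its
homologically trivial part, and $[Z]$ for the fundamental chain of a cycle $Z$.

\begin{theorem}[{\cite[Thm.~1.1]{ACM}}]\label{thm:main}
Assign to a homologically trivial $p$-cycle $Z$ the class of $\rmN(\gamma)$,
where $\gamma$ is an integral $(p,p+1)$--chain with $\partial\gamma=[Z]$. This
gives a well-defined homomorphism
\[
 \AJ\colon \rmA_p^\circ(X)\to\JH_{p+1,p}(X),
\]
and every morphism $\varphi\colon X\to X'$ induces a commutative square
\[
\begin{tikzcd}
 \rmA_p^\circ(X)\arrow[r,"\AJ"]\arrow[d,"\varphi_*"]
   &\JH_{p+1,p}(X)\arrow[d,"\varphi_*"]\\
 \rmA_p^\circ(X')\arrow[r,"\AJ"]&\JH_{p+1,p}(X').
\end{tikzcd}
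\]
\end{theorem}

The idea is the following. In $[Z]$, a cell $P$ carries the multivector
$\fv_P$ of its tangent space. Place a chart at height one in a vector space
with one more coordinate, and replace $\fv_P$ by
\[
 \hv_P=(1,x)\wedge\fv_P,\qquad x\in P.
\]
This is the Pl\"ucker vector of the affine span of $P$, so it does not depend
on $x$. It lies in a coefficient system $\SD_p$ which is an extension of the
usual systems $\SF_p^\Z$ and $\SF_{p+1}$. We deduce Theorem~\ref{thm:main} from
the following statement about all cycles.

\begin{theorem}\label{thm:refined}
There are an exact sequence
\begin{equation}\label{eq:les}
 0\to\JH_{p+1,p}(X)\xrightarrow{\ j\ }\rmH_p(X,\SD_p)
 \xrightarrow{\ \rho\ }\rmH_{p,p}(X,\Z)
\end{equation}
and a homomorphism $\hcl\colon\rmA_p(X)\to\rmH_p(X,\SD_p)$, both compatible
with pushforward, such that $\rho\circ\hcl$ is the cycle class map.
\end{theorem}

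\noindent The Abel--Jacobi map is then $-j^{-1}\circ\hcl$.

The proof in \cite{ACM} is the only earlier one we know. There, $\rmN(\gamma)$
is built from $\gamma$ and from a marked point in every cell. One shows that it
defines a homology class, that the markings and $\gamma$ do not matter, and
that $\rmN$ commutes with pushforward on such chains up to boundaries
\cite[Thm.~2.3, Props.~3.3--3.6]{ACM}. Rational equivalence then takes two
computations \cite[Prop.~3.7, Thm.~3.10]{ACM}. Here there are no choices to
remove, compatibility with pushforward is an equality of chains, and rational
equivalence takes a single computation with the Leibniz rule. Only definitions
are taken from \cite{ACM}.

The refined class is also easy to compute. In \S~\ref{sec:ceresa} we use it to
reprove the formula for the tropical Ceresa class \cite[Thm.~6.4]{ACM}.

\medskip

Describing monodromy as a connecting homomorphism is not new. For affine
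manifolds with singularities, Gross and Siebert do so with exterior powers of
the sheaf of affine functions \cite[\S~5.1]{GrossSiebert}. Our sequence
\eqref{eq:ses} is a dual form of theirs, with mixed real and integral
coefficients. On polyhedral spaces, Jell, Rau and Shaw
\cite[Prop.~3.5]{JRS} treat the tropical exponential sequence of \cite{MZ08},
and Mikami \cite{Mikami} gives a description by a Gauss--Manin connection in
the smooth projective case. For the ordinary cycle class, the analogs of
Propositions~\ref{prop:lift} and~\ref{prop:div} are found in
\cite{MZ14, JRS, GrossShokrieh}. What we add is the canonical lift of cycles to
$\SD_p$ and its use for the Abel--Jacobi map. The chain that bounds a lifted
principal divisor combines two chains from \cite{ACM}, see
Remark~\ref{rem:compare}.

\section{Preliminaries on tropical varieties}

This section fixes notation for the objects in Theorem~\ref{thm:main},
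following \cite[\S\S~2, 3.2]{ACM}.

\subsection{Varieties and morphisms}
Let $\T=\R\cup\{\infty\}$. A tropical variety is locally an open subset of
$\T^k\times|\Xi|$, for a rational fan $\Xi$ with balanced integer weights
$\omega$, and its transition maps are integral affine. Varieties are compact
and connected, and polyhedral structures are finite. The sets of infinite
coordinates define the \emph{sedentarity strata}. In a chart, the finite
coordinates embed a stratum in a vector space $N_\R$ with a lattice $N$, and
forgetting coordinates projects it to the deeper strata.

A \emph{morphism} $\varphi$ is a continuous map that sends the open stratum
into a single stratum and is integral affine there. By continuity, the
coordinates of $\varphi$ that are finite at $x$ do not involve the variables
that are infinite at $x$. Thus $\varphi$ is integral affine on every stratum
and commutes with the projections.

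\subsection{Tropical homology}\label{sec:homology}
A \emph{cell} $P$ is the closure in $X$ of a closed convex polyhedron $P^\circ$
in a stratum, such that $P$ lies in a chart and over a single cone of $\Xi$.
Its tangent space is $\TT_P$, and $P$ is \emph{rational} if
$N_P\coloneqq N\cap\TT_P$ spans $\TT_P$. For an oriented rational $p$-cell,
$\fv_P$ is the positive generator of $\wedge^pN_P$. Set
\[
 \SF_p(P)=\sum_R\wedge^p\TT_R,\qquad \SF_p^\Z(P)=\sum_R\wedge^pN_R,
\]
where $R$ runs over the rational cells with $R^\circ\supseteq P^\circ$. Since
$\TT_P\subseteq\TT_R$, we have
\begin{equation}\label{eq:wedge}
 \TT_P\wedge\SF_p(P)\subseteq\SF_{p+1}(P).
\end{equation}

We write $Q\prec P$ if $Q$ is a facet of $P$, possibly at infinity, or a
full-dimensional piece of one. Let $\pi_{P,Q}$ be the projection from the
stratum of $P$ to that of $Q$, which is the identity if the strata agree. In
all cases $Q^\circ\subseteq\pi_{P,Q}(P^\circ)$.

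For a coefficient system $\SG$, such as $\SF_p$ or $\SF_p^\Z$, let
$\rmC_q(X,\SG)$ be the group of cellular chains $\sum[P,v]$ modulo subdivision,
where $P$ is an oriented $q$-cell and $v\in\SG(P)$. We subdivide without
further mention. The boundary is
\[
 \partial[P,v]=\sum_{Q\prec P}\sgn(P,Q)\,[Q,\pi_{P,Q}(v)].
\]
As in \cite{ACM}, $\sgn(P,Q)=1$ if an inward vector followed by the orientation
of $Q$ orients $P$, and $\sgn(P,Q)=-1$ otherwise. A morphism $\varphi$ that
acts compatibly on the coefficients sends $[P,v]$ to
$[\varphi(P),\varphi_*v]$ if it is injective on $P^\circ$, and to $0$
otherwise. The identities $\partial^2=0$ and
$\partial\varphi_*=\varphi_*\partial$ hold for any coefficients: on $[P,v]$
they are the identities for the ordinary cellular chain $P$, with $v$ carried
along.

The tropical homology groups $\rmH_{p,q}(X,\R)$ and $\rmH_{p,q}(X,\Z)$ are the
homology groups of $\rmC_\bullet(X,\SF_p)$ and $\rmC_\bullet(X,\SF_p^\Z)$. By
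the usual comparison of cellular and singular homology, the chains of any one
cell decomposition of $X$ already compute them, see \cite[\S~2.2]{MZ14}.

\subsection{The monodromy operator}
A \emph{marking} of a cell decomposition is a choice of points
$o_P\in P^\circ$. (The markings of \cite{ACM} satisfy a further condition at
infinity, which we do not need.) The monodromy operator, or eigenwave
\cite{MZ14}, is given on the chains of the decomposition by
\begin{equation}\label{eq:N}
 \rmN[P,v]=\sum_{Q\prec P}\sgn(P,Q)\,
 \bigl[Q,\,(\pi_{P,Q}(o_P)-o_Q)\wedge\pi_{P,Q}(v)\bigr].
\end{equation}

\subsection{Cycles and rational equivalence}\label{sec:cycles}
The group $\cZ_p(X)$ consists of formal sums of $p$-dimensional tropical
subvarieties, which may lie at infinity. Such a cycle $Z$ is made of weighted
rational $p$-cells, and its fundamental chain is
\[
 [Z]=\sum_P\omega(P)\,[P,\fv_P]\in\rmC_p(X,\SF_p^\Z).
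\]
We have $\partial[Z]=0$, by balancing at finite facets and because
$\pi_{P,Q}(\fv_P)=0$ at facets at infinity. The class of $[Z]$ is $\cl(Z)$, and
$\cZ_p^\circ(X)=\ker(\cl)$. To form $\varphi_*Z$, one discards the cells whose
dimension drops, gives $\varphi(P)$ the weight
$[N_{\varphi(P)}:d\varphi(N_P)]\,\omega(P)$, and adds the weights where images
overlap.

Let $Y$ be a tropical variety of dimension $p+1$. A \emph{rational function}
$f$ on $Y$ is a function on the open stratum which is integral affine on each
polyhedron of a rational polyhedral structure, and has a constant slope towards
each stratum of codimension one. Its divisor $\div(f)$ is supported on the
facets $Q$ of the closures $P$ of the maximal polyhedra. Let $\fn_{P/Q}$ be a
primitive inward normal vector, so that
\begin{equation}\label{eq:orient}
 \fv_P=\sgn(P,Q)\,\fn_{P/Q}\wedge\fv_Q.
\end{equation}
If $Q$ is finite, then $\fn_Q\coloneqq\sum_{P\succ Q}\omega(P)\fn_{P/Q}$ lies
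in $N_Q$ by balancing, and the weight of $Q$ in $\div(f)$ is
\begin{equation}\label{eq:ord}
 \ord_Q(f)=df|_Q(\fn_Q)-\sum_{P\succ Q}\omega(P)\,df|_P(\fn_{P/Q}).
\end{equation}
If $Q$ is at infinity, then $Y$ is $\T\times\R^p$ near a general point of $Q$,
and $Q$ is a facet of exactly one $P$. In this chart we take $\fn_{P/Q}=(-1,0)$
and identify the stratum of $Q$ with $0\times\R^p$, so that \eqref{eq:orient}
still holds. The weight of $Q$ is $\omega(P)$ times the outgoing slope:
\begin{equation}\label{eq:ordinf}
 \ord_Q(f)=-\omega(P)\,df|_P(\fn_{P/Q}).
\end{equation}

The cycles $\psi_*\div(f)$, for morphisms $\psi\colon Y\to X$, generate
$\Prin_p(X)$. These subgroups are preserved by pushforward, since morphisms
compose. The Chow groups are $\rmA_p(X)=\cZ_p(X)/\Prin_p(X)$ and
$\rmA_p^\circ(X)=\cZ_p^\circ(X)/\Prin_p(X)$. The inclusion
$\Prin_p(X)\subseteq\cZ_p^\circ(X)$ will be reproved below.

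\section{The refined cycle class and the Abel--Jacobi map}

In this section we prove Theorems~\ref{thm:refined} and~\ref{thm:main}.

\subsection{Main construction}
In $\R\oplus N_\R$, represent a point $x$ of $N_\R$ by $\widehat x=(1,x)$ and a
tangent vector $v$ by $(0,v)$. Thus $\widehat x-\widehat y=x-y$. For a cell $P$
and a point $x\in P^\circ$, define
\[
 \SD_p(P)\coloneqq\SF_{p+1}(P)\oplus\bigl(\widehat x\wedge\SF_p^\Z(P)\bigr)
 \subseteq\wedge^{p+1}(\R\oplus N_\R),
 \qquad \rho(a+\widehat x\wedge v)\coloneqq v.
\]
By \eqref{eq:wedge}, neither $\SD_p(P)$ nor $\rho$ depends on $x$.

An affine map $\psi$ has a unique linear extension with
$\widehat x\mapsto\widehat{\psi(x)}$. On exterior powers it acts by
\begin{equation}\label{eq:action}
 a+\widehat x\wedge v\longmapsto d\psi(a)+\widehat{\psi(x)}\wedge d\psi(v).
\end{equation}
Transition maps, the projections $\pi_{P,Q}$ and morphisms all respect
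$\SF_{p+1}$ and $\SF_p^\Z$, so by \eqref{eq:action} they respect $\SD_p$ and
$\rho$. Hence $\SD_p$ is a coefficient system on $X$, and we have an exact
sequence of complexes, natural in $X$:
\begin{equation}\label{eq:ses}
 0\to\rmC_\bullet(X,\SF_{p+1})\to\rmC_\bullet(X,\SD_p)
 \xrightarrow{\ \rho\ }\rmC_\bullet(X,\SF_p^\Z)\to0.
\end{equation}

On a marked cell decomposition, $\rho$ has the section
$\sigma[P,v]=[P,\widehat{o_P}\wedge v]$. By \eqref{eq:action}, the definition
\eqref{eq:N} says exactly that
\begin{equation}\label{eq:commutator}
 \rmN=\partial\sigma-\sigma\partial.
\end{equation}
So $\rmN$ induces the connecting homomorphism of \eqref{eq:ses}. The long exact
sequence
\[
 \rmH_{p,p+1}(X,\Z)\xrightarrow{\ \rmN\ }\rmH_{p+1,p}(X,\R)\to
 \rmH_p(X,\SD_p)\xrightarrow{\ \rho\ }\rmH_{p,p}(X,\Z)
\]
now gives \eqref{eq:les}, together with its naturality in $X$.

\subsection{Lifting cycles}
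For an oriented rational $p$-cell $P$ and $x\in P^\circ$, set
$\hv_P=\widehat x\wedge\fv_P\in\SD_p(P)$. This does not depend on $x$, because
$\TT_P\wedge\fv_P=0$. For $Z\in\cZ_p(X)$, define
\[
 \widehat Z\coloneqq\sum_P\omega(P)\,[P,\hv_P]\in\rmC_p(X,\SD_p),
 \qquad\text{so that}\qquad \rho(\widehat Z)=[Z].
\]

\begin{proposition}\label{prop:lift}
We have $\partial\widehat Z=0$, and $\varphi_*\widehat Z=\widehat{\varphi_*Z}$
for every morphism $\varphi$.
\end{proposition}

\begin{proof}
Fix a $(p-1)$-cell $Q$ and a point $y\in Q^\circ$. For each $P\succ Q$, compute
$\hv_P$ at a point $x\in P^\circ$ with $\pi_{P,Q}(x)=y$. This shows that the
coefficient of $Q$ in $\partial\widehat Z$ is the wedge product of $\widehat y$
with its coefficient in $\partial[Z]$, which is zero.

If $\varphi$ is injective on $P^\circ$, then by \eqref{eq:action} it sends
$\hv_P$ to $[N_{\varphi(P)}:d\varphi(N_P)]\,\hv_{\varphi(P)}$. The other cells
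contribute to neither side of the second identity.
\end{proof}

\subsection{Divisors of rational functions}
For a linear form $\lambda$, let $\iota_\lambda$ denote contraction, so that
$\iota_\lambda(u\wedge w)=\lambda(u)\,w-u\wedge\iota_\lambda w$ for a vector
$u$.

\begin{proposition}\label{prop:div}
Let $f$ be a rational function on a tropical variety $Y$ of dimension $p+1$.
Then $\widehat{\div(f)}$ is a boundary in $\rmC_\bullet(Y,\SD_p)$.
\end{proposition}

\begin{proof}
If $f$ is affine on $P^\circ$, it defines a linear form $f_P$ on the span of
the vectors $\widehat x$, $x\in P^\circ$, by $f_P(\widehat x)=f(x)$. On $\TT_P$
this form is $df|_P$. Summing over the maximal cells, set
\[
 \beta=\sum_P\omega(P)\,[P,\iota_{f_P}\hv_P].
\]
The coefficient
$\iota_{f_P}\hv_P=f(x)\,\fv_P-\widehat x\wedge\iota_{f_P}\fv_P$ lies in
$\SD_p(P)$, since $f$ has integer slopes. We claim that
$\partial\beta=\widehat{\div(f)}$.

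Facets interior to a maximal polyhedron cancel in pairs, so let $Q\prec P$ be
as in \S~\ref{sec:cycles}. By \eqref{eq:orient} we have
$\sgn(P,Q)\,\hv_P=-\fn_{P/Q}\wedge\hv_Q$, and therefore
\begin{equation}\label{eq:leibniz}
 \sgn(P,Q)\,\iota_{f_P}\hv_P
 =-f_P(\fn_{P/Q})\,\hv_Q+\fn_{P/Q}\wedge\iota_{f_P}\hv_Q.
\end{equation}
To obtain the coefficient of $Q$ in $\partial\beta$, we apply
$\omega(P)\pi_{P,Q}$ and sum over $P\succ Q$.

If $Q$ is at infinity, then $\pi_{P,Q}$ kills $\fn_{P/Q}$, and with it the last
term of \eqref{eq:leibniz}. What remains is $\ord_Q(f)\,\hv_Q$, by
\eqref{eq:ordinf}.

If $Q$ is finite, then every $f_P$ restricts to $f_Q$, so the last terms add up
to $\fn_Q\wedge\iota_{f_Q}\hv_Q$. This equals $f_Q(\fn_Q)\,\hv_Q$, as one sees
by contracting $\fn_Q\wedge\hv_Q=0$ with $f_Q$. The total is again
$\ord_Q(f)\,\hv_Q$, by \eqref{eq:ord}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
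The sequence \eqref{eq:les} was constructed above. Let $\hcl(Z)$ be the class
of $\widehat Z$. By Proposition~\ref{prop:lift}, this is a homomorphism on
$\cZ_p(X)$ which lifts $\cl$ and commutes with pushforward. By
Proposition~\ref{prop:div}, $\hcl(\psi_*\div(f))=\psi_*\hcl(\div(f))=0$. So
$\hcl$, and hence also $\cl$, vanishes on $\Prin_p(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:refined}, $\hcl$ maps $\rmA_p^\circ(X)$ into the image of
$j$, and $-j^{-1}\circ\hcl$ is a homomorphism
$\rmA_p^\circ(X)\to\JH_{p+1,p}(X)$ that commutes with pushforward. It remains
to identify it. Suppose $\partial\gamma=[Z]$, and take any marked cell
decomposition carrying $\gamma$ and $Z$. Then $\sigma[Z]=\widehat Z$, so
\eqref{eq:commutator} gives
\[
 \rmN(\gamma)=\partial(\sigma\gamma)-\widehat Z.
\]
Thus $\rmN(\gamma)$ is closed, and its class in $\JH_{p+1,p}(X)$ is
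$-j^{-1}\hcl(Z)$, whatever the choices made.
\end{proof}

\begin{remark}\label{rem:compare}
A marking splits the chain $\beta$ as $\sigma\gamma-\xi$, where
$\gamma=\rho(\beta)$ and $\xi=-\sum_P\omega(P)[P,f(o_P)\fv_P]$. These are the
chains of \cite[Prop.~3.7 and Thm.~3.10]{ACM}. The identities
$\partial\gamma=[\div(f)]$ and $\rmN(\gamma)=\partial\xi$, proved there one
after the other, are the two components of $\partial\beta=\widehat{\div(f)}$.
\end{remark}

\section{The tropical Ceresa class}\label{sec:ceresa}

Let $\Gamma$ be a tropical curve with a model $(G=(V,E),\ell)$, in which the
edge $e$ is oriented from $s_e$ to $t_e$. Let $\Omega$ be the space of harmonic
$1$-forms. Then $\Jac(\Gamma)=\Omega^\vee/\Lambda$, where
$\Lambda=\rmH_1(\Gamma,\Z)$ is embedded by integration, and the tangent lattice
$L$ is dual to the lattice of integral forms. Integration along $e$ is a vector
$\ell(e)\sfb_e$ with $\sfb_e\in L$, and harmonicity means that
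\begin{equation}\label{eq:harmonic}
 \sum_{s_e=v}\sfb_e=\sum_{t_e=v}\sfb_e\qquad\text{for all }v\in V.
\end{equation}
We have $\rmH_{2,1}(\Jac(\Gamma),\R)=\Lambda\otimes\wedge^2\Omega^\vee$, where
$a\otimes w$ is the class of the loop $a$ with coefficient $w$.

Fix $\flat\in V$. Let $\Gamma_\flat$ be the pushforward of $\Gamma$ to
$\Jac(\Gamma)$ under integration from $\flat$, and let $\Gamma_\flat^-$ be its
image under $-1$. Fix also a spanning tree $T=(V,F)$, and set
$F^c=E\setminus F$. Denote by $x_v\in\Omega^\vee$ the integral along the path
in $T$ from $\flat$ to $v$. Then
\begin{equation}\label{eq:edge}
 x_{s_e}+\ell(e)\,\sfb_e=x_{t_e}+\sa_e,
\end{equation}
where $\sa_e=0$ for $e\in F$, and $\sa_\ve\in\Lambda$ is the fundamental cycle
of $\ve\in F^c$. Finally, let $\sgn_T^\flat(e,\ve)\in\{0,\pm1,\pm2\}$ be the
sum of the signed multiplicities of $e$ in the two tree paths from $\flat$ to
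$s_\ve$ and to $t_\ve$.

\begin{theorem}[{\cite[Thm.~6.4]{ACM}}]
The cycle $\Gamma_\flat-\Gamma_\flat^-$ is homologically trivial, and
\begin{align*}
 \AJ(\Gamma_\flat-\Gamma_\flat^-)
 &=\sum_{\ve\in F^c}\sa_\ve\otimes
   \bigl(\sfb_\ve\wedge(x_{s_\ve}+x_{t_\ve})\bigr)\\
 &=\sum_{e\in F,\ \ve\in F^c}\sgn_T^\flat(e,\ve)\,\ell(e)\,
   \sa_\ve\otimes(\sfb_\ve\wedge\sfb_e).
\end{align*}
\end{theorem}

\noindent The first expression is the form in which this class appears in the
work of Shnidman and Sweeting \cite[Eq.~(7)]{SS}.

\begin{proof}
The pullback of $\SD_1$ to $\Omega^\vee$ is constant, with value
$\wedge^2\Omega^\vee\oplus(\widehat0\wedge L)$. For $w$ in this group, let
$\seg xyw$ be the image in $\Jac(\Gamma)$ of the segment from $x$ to $y$ with
coefficient $w$. Write $\equiv$ for equality modulo boundaries. Triangles and
translations by $a\in\Lambda$ give
\[
 \seg xyw+\seg yzw\equiv\seg xzw,\qquad
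 \seg{x+a}{y+a}{\widehat{z+a}\wedge b}=\seg xy{\widehat z\wedge b}.
\]
The edge $e$ contributes to $\widehat{\Gamma_\flat}$ the segment from $x_{s_e}$
to $x_{t_e}+\sa_e$, with coefficient
$\widehat{x_{s_e}}\wedge\sfb_e=\widehat{x_{t_e}+\sa_e}\wedge\sfb_e$. Replacing
it by the broken line through $0$ and $\sa_e$, we get
\[
 \widehat{\Gamma_\flat}\equiv\sum_{e\in E}\Bigl(
 -\seg0{x_{s_e}}{\widehat{x_{s_e}}\wedge\sfb_e}
 +\seg0{\sa_e}{\widehat{x_{s_e}}\wedge\sfb_e}
 +\seg0{x_{t_e}}{\widehat{x_{t_e}}\wedge\sfb_e}\Bigr).
\]
The outer terms cancel by \eqref{eq:harmonic}, which leaves
\[
 \widehat{\Gamma_\flat}\equiv
 \sum_{\ve\in F^c}\seg0{\sa_\ve}{\widehat{x_{s_\ve}}\wedge\sfb_\ve}.
\]
Now push forward by $-1$ and reverse each segment. Translating by $\sa_\ve$ and
using \eqref{eq:edge}, we find
\[
 \widehat{\Gamma_\flat^-}
 \equiv\sum_{\ve\in F^c}\seg{-\sa_\ve}0{\widehat{(-x_{s_\ve})}\wedge\sfb_\ve}
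 =\sum_{\ve\in F^c}\seg0{\sa_\ve}{\widehat{(-x_{t_\ve})}\wedge\sfb_\ve}.
\]
Subtracting, we obtain
\[
 \hcl(\Gamma_\flat-\Gamma_\flat^-)=
 j\Bigl(\sum_{\ve\in F^c}\sa_\ve\otimes
 \bigl((x_{s_\ve}+x_{t_\ve})\wedge\sfb_\ve\bigr)\Bigr).
\]
The cycle is homologically trivial because $\rho\circ j=0$, and the first
formula follows from $\AJ=-j^{-1}\circ\hcl$. The second follows from
$x_{s_\ve}+x_{t_\ve}=\sum_{e\in F}\sgn_T^\flat(e,\ve)\,\ell(e)\,\sfb_e$.
\end{proof}

\end{document}
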